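\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage{tikz}
\usepackage{sectsty}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{defn}{{\sc Definition}}
\newenvironment{proof}{\noindent {\sl Proof\/}:\enspace}
{\hfill $\blacksquare$ \vspace{12pt}}

\begin{document}

\title{\textbf{Symmetric reduced form voting: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lang and Mishra showed that $2(n+1)$ linear inequalities describe the interim allocation probabilities of symmetric voting rules with $n$ agents and two alternatives. We give a short constructive proof of their theorem. After possibly exchanging the two outcomes, any solution of the inequalities is implemented by mixing one {\sl cutoff} rule with one {\sl constant} rule. The proof uses no extreme points, separation theorem or duality. It allows correlated types and does not need full support. Their characterizations by qualified majorities, and for monotone and unanimous rules, follow from it.
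\end{abstract}

\section{Introduction}

A designer who optimizes over interim allocation probabilities must eventually turn the solution into a mechanism. For a single object auction, the theorem of \citet{B91} tells her when this can be done. For a symmetric vote between two alternatives $a$ and $b$, the main theorem of \citet{LM24} does so. There, a reduced form is a pair $(Q(a),Q(b))$: the probability that $a$ is chosen, as assessed by an agent who prefers $a$ and by an agent who prefers $b$. With $n$ agents, such a pair comes from a symmetric voting rule exactly when it satisfies $2(n+1)$ linear inequalities. Necessity is a short calculation. The substance of the theorem lies in the converse: {\sl given a solution of the inequalities, how does one find a voting rule that generates it?}

Lang and Mishra argue indirectly. They find the extreme points of the set of implementable pairs by solving a family of linear programs. They then find the extreme points of the polygon defined by the inequalities, by examining which pairs of inequalities can bind together. The two lists agree.

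We construct the rule instead. Exchanging the two outcomes if necessary, suppose $Q(a)\ge Q(b)$. Two rules give a $b$-type agent exactly the probability $Q(b)$. One ignores the votes, and gives an $a$-type agent at most $Q(a)$. The other chooses $a$ when the number of votes for $a$ exceeds a cutoff $j$, and randomizes at $j$. The $j$th inequality says that it gives an $a$-type agent at least $Q(a)$. So a mixture of the two rules implements $Q$.

The ingredients come from hypothesis testing: the cutoff rule is the randomized test of \citet{NP33}. Our contribution is to observe that this construction proves the voting theorem directly. We invoke no result from that literature. Apart from algebra, the proof uses only the fact that a continuous function on an interval takes all intermediate values.

The construction also reverses the order of the original argument. The extreme points, which were its input, are now read off from the rule we construct. That rule is monotone when $Q(a)\ge Q(b)$, which gives the characterization for monotone rules. Unanimity is handled by conditioning the prior. All four theorems stated below are due to Lang and Mishra; what we offer is the proofs.\footnote{Theorem numbers and descriptions of proofs in \citet{LM24} refer to the arXiv version.}

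Section \ref{sec:model} sets up notation, and Section \ref{sec:red} contains the complete proof of the main theorem. Sections \ref{sec:mon} and \ref{sec:unan} treat monotone and unanimous rules. Section \ref{sec:lit} compares the proof with earlier approaches. The consequences of the main theorem are proved in Appendix \ref{sec:app}.

\section{The model}
\label{sec:model}

There are $n\ge 2$ agents and two alternatives, $a$ and $b$. An agent's {\sl type} is the alternative she prefers.

{\sc Exchangeable prior.} The distribution of type profiles is invariant under permutations of the agents. It is therefore described by a probability vector $(B(0),\ldots,B(n))$, where $B(k)$ is the probability that exactly $k$ agents have type $a$. Some $B(k)$ may be zero. If $\pi$ is the probability that a given agent has type $a$, then
\begin{align}
\sum_{k=0}^n kB(k)=n\pi \qquad\textrm{and}\qquad \sum_{k=0}^n (n-k)B(k)=n(1-\pi). \label{eq:mean}
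\end{align}
We take $0<\pi<1$, so that we can condition on either type.

{\sc Voting rule.} A (symmetric) {\sl voting rule} is a map $q:\{0,\ldots,n\}\to[0,1]$. When $k$ agents have type $a$, it chooses $a$ with probability $q(k)$ and $b$ otherwise. Conditional on a given agent having type $a$, or type $b$, it chooses $a$ with probability
\begin{align}
Q(a)=\frac{1}{n\pi}\sum_{k=0}^n k\,q(k)B(k), \qquad\textrm{or}\qquad
Q(b)=\frac{1}{n(1-\pi)}\sum_{k=0}^n (n-k)\,q(k)B(k). \label{eq:interim}
\end{align}

\section{Reduced form implementation}
\label{sec:red}

\begin{defn}
A voting rule $q$ {\bf implements} a pair $Q=(Q(a),Q(b))\in\mathbb{R}^2$ if (\ref{eq:interim}) holds. We then call $Q$ the reduced form of $q$, and say that $Q$ is {\bf reduced form implementable}.
\end{defn}

The reduced form is linear in the rule, and by (\ref{eq:mean}) the constant rule $c$ implements $(c,c)$. In particular, if $q$ implements $Q$, then $1-q$ implements $\mathbf{1}-Q:=(1-Q(a),1-Q(b))$.

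We begin with the necessary conditions. For $j\in\{0,\ldots,n\}$ and $Q\in\mathbb{R}^2$, let
\begin{align*}
S_j(Q):=j(1-\pi)Q(b)-(n-j)\pi Q(a)+\sum_{k=j}^n(k-j)B(k).
\end{align*}
Suppose $q$ implements $Q$. As in Lang and Mishra's proof of necessity, substitute (\ref{eq:interim}) and use $j(n-k)-(n-j)k=n(j-k)$. The first two terms become $\sum_{k=0}^n (j-k)q(k)B(k)$, so
\begin{align}
S_j(Q)=\sum_{k<j}(j-k)\,q(k)B(k)+\sum_{k>j}(k-j)\,(1-q(k))B(k). \label{eq:slack}
\end{align}
Every term is non-negative, so $S_j(Q)\ge 0$. Applied to the rule $1-q$, this also gives $S_j(\mathbf{1}-Q)\ge 0$. Since $j(1-\pi)-(n-j)\pi=j-n\pi=\sum_{k=0}^n(j-k)B(k)$, the quantities $S_j(Q)$ and $S_j(\mathbf{1}-Q)$ are, for every $Q\in\mathbb{R}^2$, the left sides of (\ref{eq:e1}) and (\ref{eq:e2}) below.

\begin{theorem}[Lang and Mishra, Theorem 1]
\label{theo:main}
A pair $Q$ is reduced form implementable if and only if, for every $j\in\{0,\ldots,n\}$,
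\begin{align}
j(1-\pi)Q(b)-(n-j)\pi Q(a)+\sum_{k=j}^n(k-j)B(k)&\ge 0, \label{eq:e1}\\
(n-j)\pi Q(a)-j(1-\pi)Q(b)+\sum_{k=0}^j(j-k)B(k)&\ge 0. \label{eq:e2}
\end{align}
\end{theorem}

\begin{proof}
Only sufficiency remains. Replacing $Q$ by $\mathbf{1}-Q$ exchanges (\ref{eq:e1}) with (\ref{eq:e2}) and does not affect implementability. So assume $Q(a)\ge Q(b)$. With the cases $j=n$ and $j=0$ of (\ref{eq:e1}), this gives $0\le Q(b)\le Q(a)\le 1$.

We build a rule $r$, with reduced form $R$. Start with $r(n)=1$ and $r(k)=0$ for $k<n$. Raise $r(n-1),r(n-2),\ldots,r(0)$ continuously from $0$ to $1$, one after another. Along the way, $R(b)$ moves continuously from $0$ to $1$. Stop when $R(b)=Q(b)$. At that moment there is a cutoff $j<n$ such that $r(k)=0$ for $k<j$ and $r(k)=1$ for $k>j$. By (\ref{eq:slack}), $S_j(R)=0$. Hence, (\ref{eq:e1}) gives
\begin{align*}
0\le S_j(Q)-S_j(R)=(n-j)\pi\big(R(a)-Q(a)\big).
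\end{align*}
Thus $Q(b)\le Q(a)\le R(a)$, and so $Q(a)=\theta R(a)+(1-\theta)Q(b)$ for some $\theta\in[0,1]$. Since $R(b)=Q(b)$, the voting rule
\begin{align}
q(k)=\theta\, r(k)+(1-\theta)\,Q(b) \label{eq:rule}
\end{align}
implements $Q$.
\end{proof}

For an illustration, take three agents with independent types and $\pi=\frac12$. Then (\ref{eq:interim}) reads
\begin{align*}
Q(a)=\tfrac14\big(q(1)+2q(2)+q(3)\big),\qquad Q(b)=\tfrac14\big(q(0)+2q(1)+q(2)\big).
\end{align*}
For the target $Q=(\frac34,\frac12)$, the construction stops at $r=(0,\frac12,1,1)$, with $j=1$ and $R=(\frac78,\frac12)$. So $\theta=\frac23$ and $q=(\frac16,\frac12,\frac56,\frac56)$. Figure \ref{fig:main} shows the two reduced forms being mixed.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5.5]
\filldraw[fill=gray!15] (0,0)--(0.25,0)--(0.75,0.25)--(1,0.75)--(1,1)--(0.75,1)--(0.25,0.75)--(0,0.25)--cycle;
\draw[->] (0,0)--(1.1,0) node[right] {$Q(a)$};
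\draw[->] (0,0)--(0,1.08) node[above] {$Q(b)$};
\draw[dashed] (0,0)--(1,1);
\draw[very thick] (0.75,0.25)--(1,0.75);
\draw[thick] (0.5,0.5)--(0.875,0.5);
\fill (0.5,0.5) circle (0.01) node[above left] {$(\frac12,\frac12)$};
\fill (0.75,0.5) circle (0.01) node[above] {$Q$};
\fill (0.875,0.5) circle (0.01) node[right] {$R$};
\node[right] at (0.8,0.31) {$S_1=0$};
\node[below left] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\node[left] at (0,1) {$1$};
\end{tikzpicture}
\caption{The target $Q$ lies between a constant rule and a cutoff rule}
\label{fig:main}
\end{figure}

The rule (\ref{eq:rule}) is a lottery over a few deterministic rules, which we now name.

\begin{defn}
Let $j\in\{0,\ldots,n\}$. The {\bf qualified majority} with quota $j$ is the rule $q^j$ with $q^j(k)=1$ for $k\ge j$ and $q^j(k)=0$ for $k<j$. The {\bf qualified anti-majority} with quota $j$ is $1-q^j$.
\end{defn}

\begin{theorem}[Lang and Mishra, Theorem 2]
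\label{theo:ext}
Each voting rule has the same reduced form as some convex combination of qualified majorities and qualified anti-majorities. The reduced forms of these deterministic rules are exactly the extreme points of the set of implementable pairs.
\end{theorem}

\section{Monotone reduced form implementation}
\label{sec:mon}

A voting rule is {\sl monotone} if $q(0)\le q(1)\le\cdots\le q(n)$. The rule (\ref{eq:rule}) is monotone, and we built it using only (\ref{eq:e1}) and $Q(a)\ge Q(b)$. This is the main step in the next result.

\begin{theorem}[Lang and Mishra, Theorem 3]
\label{theo:mon}
The following conditions on a pair $Q$ are equivalent.
\begin{enumerate}
\item[(i)] A monotone voting rule implements $Q$.
\item[(ii)] A voting rule implements $Q$, and $Q(a)\ge Q(b)$.
\item[(iii)] A convex combination of qualified majorities and the constant rule $0$ implements $Q$.
\item[(iv)] Inequality (\ref{eq:e1}) holds for every $j\in\{0,\ldots,n\}$, and $Q(a)\ge Q(b)$.
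\end{enumerate}
\end{theorem}

\section{Unanimity constraints}
\label{sec:unan}

A voting rule is {\sl unanimous} if $q(0)=0$ and $q(n)=1$. Such a rule leaves the designer a choice only when the agents disagree. Since Theorem \ref{theo:main} does not need full support, we can apply it to the prior conditioned on disagreement. To {\sl make a rule unanimous} will mean resetting $q(0)$ to $0$ and $q(n)$ to $1$.

\begin{theorem}[Lang and Mishra, Theorems 4 and 5]
\label{theo:unan}
A unanimous voting rule implementing $Q$ exists if and only if, for every $j\in\{0,\ldots,n\}$, inequality (\ref{eq:e1}) holds and
\begin{align}
(n-j)\pi Q(a)-j(1-\pi)Q(b)+\sum_{k=0}^j(j-k)B(k)\ge jB(0)+(n-j)B(n). \label{eq:u2}
\end{align}
The rule can then be taken to be a convex combination of qualified majorities and qualified anti-majorities, each made unanimous.
\end{theorem}

\section{Relation to the literature}
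\label{sec:lit}

The reduced form problem for auctions was posed by \citet{MR84} and \citet{M84}, and solved by \citet{B91}. \citet{HR15} give a simple approach to that result. \citet{GNR18} show that a complexity barrier stands in the way of a comparable theorem for public projects when mechanisms may be asymmetric.

The only earlier proof of Theorem \ref{theo:main} itself that we know is in \citet{LM24}. It first establishes Theorem \ref{theo:ext}. It then rules out further extreme points in three cases, according to whether two inequalities of (\ref{eq:e1}), two of (\ref{eq:e2}), or one of each bind. We keep their necessity calculation, in the form (\ref{eq:slack}), and need neither of these two steps.

Convex geometry offers another route. By (\ref{eq:interim}), the implementable pairs form a sum of $n+1$ segments, that is, a zonotope \citep[Lecture 7]{Z95}. Up to a linear change of coordinates, it is the lift zonoid \citep{KM98} of the number of $a$-types. \citet{T20} connects lift zonoids, through the Legendre transform, to call price functions such as the sum in (\ref{eq:e1}). In mechanism design, \citet{GK23} describe sets of reduced forms by their support functions. To obtain Theorem \ref{theo:main} in this way, one separates a non-implementable pair from the zonotope by a line, computes the support function, and reduces the continuum of possible directions to $2(n+1)$ of them. That argument rests on a separation theorem and does not produce a voting rule. Our proof has no separation step and no reduction of directions: the value $Q(b)$ selects the relevant inequality.

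The closest ideas are those of \citet{NP33}. The weights $kB(k)/(n\pi)$ and $(n-k)B(k)/(n(1-\pi))$ in (\ref{eq:interim}) are the distributions of the vote count given that a fixed agent has type $a$ or type $b$. A voting rule is thus a randomized test of the hypothesis that she has type $b$, with size $Q(b)$ and power $Q(a)$. Our rule $r$ is the likelihood ratio test of size $Q(b)$, and (\ref{eq:slack}) is the calculation behind the Neyman--Pearson lemma. The use of constant tests, mixtures and the reflection $q\mapsto 1-q$ to describe the attainable pairs of size and power is also standard; see \citet[Section 3.2]{LR05}. We claim none of these devices as new, but we have not seen them used to prove the voting theorem.

\appendix

\section{Missing proofs}
\label{sec:app}

The proof of Theorem \ref{theo:main} does not use anything in this appendix.

\subsection{Proof of Theorem \ref{theo:ext}}

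\begin{proof}
Let $Q$ be implementable. If $Q(a)\ge Q(b)$, then (\ref{eq:rule}) implements $Q$. Its cutoff satisfies $j<n$, and $r=r(j)\,q^j+(1-r(j))\,q^{j+1}$. The constant rule $Q(b)$ is a mixture of $q^0\equiv 1$ and $1-q^0\equiv 0$. So (\ref{eq:rule}) is a convex combination of $q^j$, $q^{j+1}$, $q^0$ and $1-q^0$. If $Q(a)<Q(b)$, apply this to $\mathbf{1}-Q$ and replace each of the four rules $q$ by $1-q$.

It follows that every extreme point is the reduced form of a qualified majority or anti-majority. Conversely, for $j\ge 1$, identity (\ref{eq:slack}) puts the reduced form of $q^j$ on the lines $S_{j-1}=0$ and $S_j=0$. These are non-parallel supporting lines of the implementable set, so their intersection is an extreme point. The rule $q^0$ gives $(1,1)$, which is extreme even in $[0,1]^2$. The reflection $Q\mapsto\mathbf{1}-Q$ covers the anti-majorities.
\end{proof}

\subsection{Proof of Theorem \ref{theo:mon}}

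\begin{proof}
(i) $\Rightarrow$ (ii). Here we follow Lang and Mishra. If a monotone $q$ implements $Q$, then (\ref{eq:mean}) and (\ref{eq:interim}) give
\begin{align*}
n\pi(1-\pi)\big(Q(a)-Q(b)\big)=\sum_{k=0}^n(k-n\pi)\big(q(k)-q(\lfloor n\pi\rfloor)\big)B(k),
\end{align*}
and every term on the right is non-negative.

(ii) $\Rightarrow$ (iv). This is the necessity of (\ref{eq:e1}).

(iv) $\Rightarrow$ (iii). The construction of (\ref{eq:rule}) uses only (iv). As just shown, that rule is a convex combination of $q^j$, $q^{j+1}$, $q^0$ and the constant rule $0$.

(iii) $\Rightarrow$ (i). A convex combination of monotone rules is monotone.
\end{proof}

\subsection{Proof of Theorem \ref{theo:unan}}

\begin{proof}
Let $\beta:=1-B(0)-B(n)$, and suppose first that $\beta>0$. Define a prior by $B'(0)=B'(n)=0$ and $B'(k)=B(k)/\beta$ for $0<k<n$. Its marginal $\pi'$ lies in $(0,1)$. Define $Q'\in\mathbb{R}^2$ by
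\begin{align*}
\beta\pi'Q'(a)=\pi Q(a)-B(n),\qquad \beta(1-\pi')Q'(b)=(1-\pi)Q(b).
\end{align*}
By (\ref{eq:interim}), a unanimous rule implements $Q$ under $B$ if and only if it implements $Q'$ under $B'$. Making a rule unanimous does not change its reduced form under $B'$. So $Q$ has a unanimous implementation if and only if $Q'$ is implementable under $B'$. Write (\ref{eq:e1}) and (\ref{eq:e2}) for $(B',\pi',Q')$, multiply by $\beta$, and substitute the definition of $Q'$ together with
\begin{align*}
\beta\sum_{k=j}^n(k-j)B'(k)&=\sum_{k=j}^n(k-j)B(k)-(n-j)B(n),\\
\beta\sum_{k=0}^j(j-k)B'(k)&=\sum_{k=0}^j(j-k)B(k)-jB(0).
\end{align*}
The result is (\ref{eq:e1}) and (\ref{eq:u2}) for $(B,\pi,Q)$. For the last claim, apply Theorem \ref{theo:ext} under $B'$ and make each rule in the convex combination unanimous.

If $\beta=0$, then $B(n)=\pi$ and every unanimous rule implements $(1,0)$. Inequality (\ref{eq:e1}) becomes $j(1-\pi)Q(b)+(n-j)\pi(1-Q(a))\ge 0$, and (\ref{eq:u2}) becomes the reverse inequality. Both hold for all $j$ exactly when $Q=(1,0)$.
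\end{proof}

\end{document}
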